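\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\initial}{\operatorname{in}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\defi}[1]{{\bfseries\upshape #1}}

\title{Free Resolutions and Determinantal Ideals with Rank One Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A matrix of linear forms is rank one spanned if the space of constant matrices that it parametrizes is spanned by matrices of rank one. Examples include sparse generic, row graded, column graded, Hankel and Laplacian matrices. We prove that the maximal minors of any such matrix generate a radical ideal whose minimal free resolution is linear and is obtained by pruning the Eagon-Northcott complex. This extends theorems of Boocher and of Conca, De Negri and Gorla. We describe all initial ideals, and show that the Betti numbers depend only on a pair of matroids. Finally, we determine exactly the sizes of matrices for which linearity always passes to the powers of the ideal. A $4\times 6$ example disproves the conjecture that Rees algebras of sparse determinantal ideals are Koszul.
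\end{abstract}

\maketitle

\section{Introduction}

Let $S=K[x_1,\ldots,x_m]$, where $K$ is a field of any characteristic. The invariants we study are unchanged by field extension, so we take $K$ algebraically closed. A $k\times n$ matrix of linear forms (with $k\le n$) can be written as
$$X=x_1M_1+\cdots+x_mM_m$$
with constant matrices $M_e$. We denote its ideal of maximal minors by $I_k(X)$, and we discard variables with $M_e=0$. We say that $X$ is in \defi{rank one form} if every $M_e$ has rank one. Then $M_e=u_ew_e$ for a nonzero column $u_e\in K^k$ and a nonzero row $w_e\in K^n$. We say that $X$ is \defi{rank one spanned} if a linear change of variables puts it in rank one form, that is, if the span of the $M_e$ is spanned by matrices of rank one.

A \defi{sparse generic matrix}, whose entries are zeros and distinct variables, is in rank one form. So is a \defi{row graded} or \defi{column graded} matrix, in which each variable is confined to one row, or to one column. So is any submatrix of the Laplacian of a graph with indeterminate edge weights.

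Giusti and Merle \cite{GM} studied the codimension and primeness of $I_k(X)$ for sparse generic $X$. Boocher \cite[Theorem 1.1]{Bo} found its minimal free resolution by pruning the Eagon-Northcott complex, and asked when pruning works for other matrices of linear forms. Conca, De Negri and Gorla \cite{CDG1,CDG2} then proved that $I_k(X)$ and all its initial ideals are radical with linear resolutions when $X$ is row or column graded. Our main result requires no multigrading and makes no assumption on the codimension:

\begin{thm}\label{main}
Let $X$ be a rank one spanned $k\times n$ matrix whose columns are linearly independent over $K$, and suppose $I=I_k(X)\ne0$. Then $I$ is radical, $\reg I=k$ and $\pdim S/I=n-k+1$. The minimal free resolution of $S/I$ is the pruning of the Eagon-Northcott complex of $X$. In particular it is a quotient of that complex, split in each homological degree, and if $Y$ is a generic $k\times n$ matrix then
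$$\beta_{ij}(S/I)\le\beta_{ij}(K[Y]/I_k(Y))\quad\text{for all } i,j.$$
\end{thm}

Independence of the columns is needed only for the projective dimension. A formula for the Betti numbers appears in Corollary \ref{betti}.

\begin{ex}
The matrix
$$X=\begin{pmatrix}h_1&h_2&h_3&x_1&x_2\\ h_2&h_3&h_4&y_1&y_2\\ 0&0&0&z_1&z_2\end{pmatrix}$$
is rank one spanned, since the Hankel block is spanned by the matrices $(1,s)^T(1,s,s^2)$. It is neither row nor column graded. Its Eagon-Northcott complex has ranks $1,10,15,6$, and is not exact because $I_3(X)$ has codimension $2$. The minor on the first three columns vanishes. Erasing it creates two zero columns in the next matrix, and erasing these creates one in the last. What remains, with ranks $1,9,13,5$, is the minimal free resolution.
\end{ex}

As in \cite{Bo}, the proof goes through initial ideals. The maximal minors of a generic matrix are a universal Gr\"obner basis \cite{BZ,SZ}, and every initial ideal has the same Betti numbers as the ideal \cite[Theorem 1.4]{Bo}. Rank one form turns out to be exactly the condition on coordinates under which the latter statement survives:

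\begin{thm}\label{initial intro}
If $X$ is in rank one form and $I=I_k(X)$, then for every term order $<$ the ideal $\initial_<I$ is squarefree and
$$\beta_{ij}(S/\initial_<I)=\beta_{ij}(S/I)\quad\text{for all } i,j.$$
These numbers depend only on the matroids of $(u_e)$ and $(w_e)$. Conversely, suppose that $k<n$ and that the $M_e$ span all $k\times n$ matrices. If the displayed equality holds for every term order, then $X$ is in rank one form.
\end{thm}

It is natural to hope that $I$ also has \defi{linear powers}, meaning that every $I^d$ has a linear resolution. This holds for generic matrices \cite{ABW}, under conditions on the heights of the ideals of minors \cite{BCV}, and for sparse generic $2\times n$ matrices \cite{C+}. In general it fails, and we find the precise range:

\begin{thm}\label{powers}
Fix $k\le n$.
\begin{enumerate}
\item[(a)] The ideal $I_k(X)$ has linear powers for every sparse generic $k\times n$ matrix $X$ if and only if $k\le3$ or $n\le k+1$.
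\item[(b)] The ideal $I_k(X)$ has linear powers for every rank one spanned $k\times n$ matrix $X$ if and only if $k\le2$ or $n\le k+1$.
\end{enumerate}
Outside these ranges there are examples in which no $I_k(X)^d$ with $d\ge2$ is linearly presented.
\end{thm}

In the introduction of \cite{C+} it is conjectured that Rees algebras of sparse determinantal ideals are always normal, Cohen-Macaulay and Koszul. Part (a) refutes the last assertion (Corollary \ref{rees}). Nonlinear squares of ideals of maximal minors appear in \cite{BCV}, but the matrices there are not sparse generic.

Our main tools are a Gr\"obner basis criterion of Huang and Larson \cite{HL} and a theorem of Conca and Varbaro \cite{CV}. The idea of enlarging the matrix and giving the new variables low weight is Boocher's. When the $M_e$ span all matrices, $V(I)$ is an affine chart of the Schubert variety of a pair of linear spaces studied by Berget and Fink. Over $\mathbb C$, our Proposition \ref{spanning} is therefore close to a special case of \cite[Theorem B]{BF}. Pruning has also been applied to submaximal minors of sparse symmetric matrices in \cite{DK}.

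\section{The Pruning Technique}

Write $E_\bullet(X)$ for the Eagon-Northcott complex of $X$, with $E_i(X)=S\otimes V_i$. Here $V_0=K$, and for $i\ge0$ the space $V_{i+1}$ sits in degree $k+i$ and has dual
$$V_{i+1}^*=\Sym^i(K^k)\otimes\textstyle\bigwedge^{k+i}K^n.$$
The first differential is given by the maximal minors. The later ones have the form $\partial=\sum x_e\partial_e$, where the transpose of $\partial_e$ is multiplication by $M_e\in K^k\otimes K^n$. We use the basis-free version of pruning suggested in \cite[Section 2]{Bo}.

\begin{defn}
Set $N_0=0$ and $N_i=\{v\in V_i:\partial v\in S\otimes N_{i-1}\}$ for $i\geq1$. The \defi{pruning} of $E_\bullet(X)$ is its quotient by the subcomplex $S\otimes N_\bullet$.
\end{defn}

Concretely, one works through the matrices in order. In each, one uses column operations over $K$ to make the nonzero columns linearly independent, and then erases the zero columns and the matching rows of the next matrix. For sparse generic $X$ the standard basis vectors have distinct multidegrees, so no column operations are needed and we recover the algorithm of \cite{Bo}.

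\begin{prop}\label{criterion}
Suppose that $I=I_k(X)$ has a linear resolution. Let $G_\bullet$ be the minimal free resolution of $S/I$, and let $\varphi:E_\bullet(X)\to G_\bullet$ be a graded chain map lifting the identity of $S/I$. If $\varphi\otimes K$ is surjective, then $\varphi$ identifies the pruning of $E_\bullet(X)$ with $G_\bullet$.
\end{prop}

\begin{proof}
The modules $E_i(X)$ and $G_i$ are generated in the same single degree, so $\varphi_i$ is given by a constant surjective matrix. We show by induction that $\ker\varphi_i=S\otimes N_i$. Let $v\in V_i$ with $i\ge1$. Since $G_\bullet$ is a minimal resolution, its differential is injective on the generating degree of $G_i$. Hence $\varphi(v)=0$ if and only if $\varphi(\partial v)=0$, which by induction means $v\in N_i$.
\end{proof}

\begin{ex}
Pruning can fail as soon as one coefficient has rank two. For $X=\left(\begin{smallmatrix}x&0&y\\0&x&z\end{smallmatrix}\right)$ we have $I_2(X)=x\cdot(x,y,z)$. The Betti numbers $1,3,3,1$ exceed the ranks $1,3,2$ of $E_\bullet(X)$.
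\end{ex}

We will repeatedly use the following restriction principle.

\begin{lemma}\label{restrict}
Let $R=R_0[t_1,\ldots,t_s]$ be a polynomial ring graded by $\NN^r$, with $R_0$ a polynomial ring in degree $0$ and each $t_j$ of nonzero degree. Let $J$ be a graded ideal and $\tau\in\NN^r$. If $J_\sigma=0$ for all $\sigma\le\tau$ with $\sigma\ne\tau$, then $\Tor_i^R(J,K)_\tau=\Tor_i^{R_0}(J_\tau,K)$.
\end{lemma}

\begin{proof}
The degree $\tau$ part of the Koszul complex of $J$ over $R$ is the Koszul complex of $J_\tau$ over $R_0$.
\end{proof}

\section{Initial Ideals of $I_k(X)$}

We begin with the two results that we quote. The first is the case of a prime ideal in \cite[Theorem 1.1]{HL}, whose proof is valid over any field, as remarked there.

\begin{thm}[Huang-Larson]\label{HL}
Let $\mathfrak p\subset S$ be prime, and let $f_1,\ldots,f_r\in\mathfrak p$ be nonzero polynomials all of whose monomials are squarefree. Suppose that each set of variables that is algebraically dependent modulo $\mathfrak p$ contains all the variables of some $f_i$. Then $f_1,\ldots,f_r$ is a universal Gr\"obner basis of $\mathfrak p$.
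\end{thm}

\begin{thm}[Conca-Varbaro {\cite[Corollary 2.7]{CV}}]\label{CV}
If $J$ is a homogeneous ideal and $\initial_<J$ is squarefree, then $\reg J=\reg\initial_<J$.
\end{thm}

Let $X$ be in rank one form. For $B\subset[m]$, let $u_B$ and $w_B$ be the corresponding lists of vectors, and let $x^B=\prod_{e\in B}x_e$. For a constant $n\times k$ matrix $C$, the polynomial $\det(XC)$ lies in $I_k(X)$, and the Cauchy-Binet formula gives
\begin{equation}\label{CB}
\det(XC)=\sum_{|B|=k}\det(u_B)\det(w_BC)\,x^B.
\end{equation}
For $D\subset[m]$, let $C_D$ be a matrix whose columns are a basis of the common kernel of the $w_e$ with $e\in D$. Note that $XC_D$ involves no $x_e$ with $e\in D$.

\begin{prop}\label{spanning}
Suppose that $X$ is in rank one form and that the $M_e$ span all $k\times n$ matrices. Then the polynomials $\det(XC_D)$, where $w_D$ has rank $n-k$, are a universal Gr\"obner basis of $I=I_k(X)$. Every initial ideal of $I$ is squarefree and has a linear resolution.
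\end{prop}

\begin{proof}
The entries of $X$ are linearly independent. So $I$ is prime, it is resolved by $E_\bullet(X)$, and our polynomials are nonzero. Their monomials are squarefree by \eqref{CB}.

Suppose that $A\subset[m]$ contains the variables of none of these polynomials, and put $D=[m]\setminus A$. Then $w_D$ has rank greater than $n-k$. Indeed, the $w_e$ span $K^n$, so otherwise we could enlarge $D$ to a set $D'$ of rank exactly $n-k$, and $\det(XC_{D'})$ would involve only variables from $A$.

We claim that the projection $V(I)\to K^A$ is dominant. Give the variables indexed by $A$ general values, and set $X_A=\sum_{e\in A}x_eM_e$. The matrix $C_D$ has $c<k$ columns, and $M_eC_D=0$ for $e\in D$. Since the $M_e$ span, $X_AC_D$ is a general $k\times c$ matrix, and so its column space contains none of the $u_e$. Thus there is a row vector $\lambda$ with
$$\lambda X_AC_D=0\qquad\text{and}\qquad\lambda u_e\ne0\ \text{ for all }e.$$
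The first condition says that $\lambda X_A=-\sum_{e\in D}a_ew_e$ for some $a_e\in K$. Setting $x_e=a_e/(\lambda u_e)$ for $e\in D$ gives $\lambda X=0$. This proves the claim.

The variables indexed by $A$ are therefore algebraically independent modulo $I$, and Theorem \ref{HL} applies. So every initial ideal is squarefree and generated in degree $k$. By Theorem \ref{CV} it has regularity $k$.
\end{proof}

Now let $X$ be any matrix in rank one form, and $I=I_k(X)$. Choose general columns $u'_j$ and rows $w'_j$, and set
$$R=S[y_1,\ldots,y_{kn}],\qquad\widetilde X=X+\sum_{j=1}^{kn}y_j\,u'_jw'_j,\qquad\widetilde I=I_k(\widetilde X).$$
Proposition \ref{spanning} applies to $\widetilde X$, and setting $y=0$ maps $\widetilde I$ onto $I$. Given a term order $<$ on $S$, define a term order $\prec$ on $R$ as follows. First compare total degrees. Next prefer the monomial of smaller $y$-degree. Then compare the $x$-parts by $<$, and finally the $y$-parts lexicographically.

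For $F\subset[m]$, let $\mathcal B_F$ be the collection of $k$-subsets $B\subset[m]$ such that $u_B$ is a basis of $K^k$ and $w_B$ is linearly independent modulo the span of $w_F$.

\begin{thm}\label{initial}
If $X$ is in rank one form, then for every term order $<$,
$$\initial_<I=\big(\max\nolimits_<\{x^B:B\in\mathcal B_F\}\ :\ F\subset[m],\ \mathcal B_F\ne\emptyset\big).$$
Both $I$ and $\initial_<I$ have linear resolutions, and their Betti numbers agree.
\end{thm}

\begin{proof}
Let $g\in R$ be nonzero and homogeneous. If $g|_{y=0}\ne0$ then $\initial_\prec g=\initial_<(g|_{y=0})$, and otherwise $\initial_\prec g\in(y)$. It follows that
$$\initial_<I=(\initial_\prec\widetilde I)\cap S,$$
and that setting $y=0$ in a homogeneous Gr\"obner basis of $\widetilde I$ gives one of $I$. By Proposition \ref{spanning} and Lemma \ref{restrict}, applied in $y$-degree $0$, the ideal $\initial_<I$ has a linear resolution. Hence so does $I$. The Betti numbers of a linear resolution are determined by the Hilbert function, so they agree.

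It remains to identify the generators. Each $D$ in Proposition \ref{spanning} for $\widetilde X$ has the same span as a set $F\cup G$, where $F\subset[m]$ has rank $n-k-s$ and $G$ consists of $s\ge0$ new indices. Every $F$ of rank at most $n-k$ occurs in this way, and $\mathcal B_F=\emptyset$ for all other $F$. For $B\subset[m]$, we have $\det(w_BC_D)\ne0$ exactly when $w_B$, $w_F$ and $w'_G$ together span $K^n$. Since the $w'_j$ are general, this happens exactly when $w_B$ is independent modulo $w_F$. By \eqref{CB}, the monomials of $\det(XC_D)$ are precisely the $x^B$ with $B\in\mathcal B_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{initial intro}]
The collections $\mathcal B_F$ depend only on the two matroids. So Theorem \ref{initial} gives everything except the converse.

Suppose that $k<n$, that the $M_e$ span all matrices, and that $M_1$ has rank $r\ge2$. Take a lexicographic order with $x_1$ largest, and suppose that $\initial_<I$ is generated in degree $k$. Then the elimination ideal $I'=I\cap K[x_2,\ldots,x_m]$ is generated in degree $k$ as well.

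An element of $I'$ of degree $k$ has the form $\omega(X_1,\ldots,X_k)$, where the $X_i$ are the rows of $X$ and $\omega$ is an alternating form on $K^n$. Differentiating with respect to $x_1$ gives
$$\sum_{i=1}^k\omega(X_1,\ldots,X_{i-1},v_i,X_{i+1},\ldots,X_k)=0,$$
where $v_i$ is the $i$th row of $M_1$. The entries of $X$ are algebraically independent, and the $i$th summand is multilinear in the rows other than $X_i$. So each summand vanishes, and $\omega$ descends to the quotient of $K^n$ by the row space of $M_1$.

Therefore $I'\subset I_k(XC)$, where the $n-r$ columns of $C$ are a basis of $\ker M_1$. This ideal has height at most $\max(0,n-r-k+1)\le n-k-1$. But $I$ has height $n-k+1$, and eliminating one variable lowers the height by at most one. This contradiction shows that $\initial_<I$ has a minimal generator of degree greater than $k$.
\end{proof}

\section{The Minimal Free Resolution}

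We keep the notation $R$, $\widetilde X$, $\widetilde I$ and $\prec$ of the previous section.

\begin{thm}\label{pruning}
If $X$ is in rank one form, then the pruning of $E_\bullet(X)$ is the minimal free resolution of $S/I$.
\end{thm}

\begin{proof}
The complex $E_\bullet(\widetilde X)$ is the minimal free resolution of $R/\widetilde I$, and $E_\bullet(X)=E_\bullet(\widetilde X)\otimes_RS$. So the map $\varphi\otimes K$ of Proposition \ref{criterion} is the natural map $\Tor^R(R/\widetilde I,K)\to\Tor^S(S/I,K)$. We show that it is surjective by computing with Koszul complexes.

If $J\subset R$ is generated in degree $k$ and has a linear resolution, then $\Tor_i^R(J,K)$ is the space of cycles
$$Z_i(J)=\ker\big(\textstyle\bigwedge^iR_1\otimes J_k\to\bigwedge^{i-1}R_1\otimes R_{k+1}\big).$$
Define $Z_i(I)$ in the same way over $S$. We must show that setting $y=0$ maps $Z_i(\widetilde I)$ onto $Z_i(I)$.

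For a subspace $V$ of a space graded by $y$-degree, let $V^\circ$ be the span of the lowest components of the elements of $V$. When $V$ is finite dimensional, $\dim V^\circ=\dim V$. The part of $V^\circ$ in $y$-degree $0$ is the image of $V$ under $y=0$.

The ideal $J=\widetilde I^\circ$ satisfies $\initial_\prec J=\initial_\prec\widetilde I$. By Proposition \ref{spanning}, $J$ has a linear resolution, with the same Betti numbers as $\widetilde I$. The Koszul differential preserves $y$-degree, so $Z_i(\widetilde I)^\circ\subset Z_i(J)$. These spaces have the same dimension, and hence they are equal. Now take $y$-degree $0$. On the left we get the image of $Z_i(\widetilde I)$. On the right we get $Z_i(I)$, because the part of $J$ in $y$-degree $0$ is $I$.
\end{proof}

\begin{cor}\label{betti}
Let $X$ be in rank one form. For $i\ge0$, the Betti number $\beta_{i+1}(S/I)$ is the dimension of the span in $\Sym^i(K^k)\otimes\bigwedge^{k+i}K^n$ of the vectors
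$$u_{f_1}\cdots u_{f_i}\otimes w_{f_1}\wedge\cdots\wedge w_{f_i}\wedge w_{b_1}\wedge\cdots\wedge w_{b_k},$$
where $f_1,\ldots,f_i\in[m]$ are arbitrary and $u_{b_1},\ldots,u_{b_k}$ is a basis of $K^k$. If $I\ne0$ and the columns of $X$ span a $K$-vector space of dimension $r$, then $\pdim S/I=r-k+1$.
\end{cor}

\begin{proof}
By Theorem \ref{pruning}, $\beta_{i+1}(S/I)$ is the dimension of $N_{i+1}^\perp\subset V_{i+1}^*$. By \eqref{CB}, the space $N_1^\perp$ is spanned by the listed vectors with $i=0$. For $i\ge1$ we have $N_{i+1}=\bigcap_e\partial_e^{-1}(N_i)$, and so $N_{i+1}^\perp=\sum_e(u_e\otimes w_e)N_i^\perp$. This gives the formula.

A constant column $c$ satisfies $Xc=0$ exactly when $w_ec=0$ for all $e$. So the $w_e$ span a space of dimension $r$, and all the listed vectors vanish when $i>r-k$. If $I\ne0$, there is a set $B$ with $u_B$ a basis and $w_B$ independent. Extending $w_B$ to a basis of the span of the $w_e$ produces a nonzero vector with $i=r-k$.
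\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A linear change of variables affects none of the assertions, so we may put $X$ in rank one form. By Theorem \ref{initial}, $I$ has a linear resolution and a squarefree initial ideal, so it is radical and $\reg I=k$. The rest is Theorem \ref{pruning} and Corollary \ref{betti}.
\end{proof}

\section{Powers}

In this section we prove Theorem \ref{powers}. We regard the zero ideal as having linear powers, and we set $I_k(X)=0$ if $X$ has fewer than $k$ columns.

\subsection{Nonlinear Powers}
Consider the sparse generic matrix $X$ and the column graded matrix $X'$ below:
$$X=\begin{pmatrix}t_1&0&0&0&a_1&b_1\\0&t_2&0&0&a_2&b_2\\0&0&t_3&0&a_3&b_3\\0&0&0&t_4&a_4&b_4\end{pmatrix},\qquad
X'=\begin{pmatrix}t_1&0&0&t_4&a\\0&t_2&0&t_4&b\\0&0&t_3&t_4&c\end{pmatrix}.$$

\begin{prop}\label{counter}
For every $d\ge2$, the ideal $I_4(X)^d$ has a minimal first syzygy of degree $4d+4$, and $I_3(X')^d$ has one of degree $3d+2$.
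\end{prop}

\begin{proof}
Let $I$ be either ideal, graded by $\NN^4$ using the exponents of $t_1,\ldots,t_4$. Every maximal minor has total $t$-degree at least $2$. Those of $t$-degree exactly $2$ are $\pm t_it_jq_{ij}$ for $i<j$, where $q_{ij}$ does not involve $t$.

Put $\tau=(d-1,d-1,1,1)$. As $|\tau|=2d$, the ideal $I^d$ vanishes in all degrees below $\tau$. Its generators of degree $\tau$ correspond to loopless multigraphs on four vertices with degree sequence $\tau$. Such a graph consists of $d-2$ copies of the edge $12$ together with a perfect matching. Therefore
$$(I^d)_\tau=t^\tau q_{12}^{\,d-2}\cdot(q_{12}q_{34},\ q_{13}q_{24},\ q_{14}q_{23}).$$

For $X$, the form $q_{ij}$ is the $2\times2$ minor of the last two columns that omits rows $i$ and $j$. By the Pl\"ucker relation, the ideal in parentheses is generated by two coprime quartics. For $X'$, the three products are, up to sign, $c(a-b)$, $b(a-c)$ and $a(b-c)$. They generate an ideal of two coprime quadrics. In both cases the Koszul relation is a minimal syzygy of $(I^d)_\tau$, and it has the stated degree. Now apply Lemma \ref{restrict}.
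\end{proof}

\begin{cor}\label{rees}
The Rees algebra of $I_4(X)$ is neither Koszul nor of fiber type.
\end{cor}

\begin{proof}
The ideal $I_4(X)$ is linearly presented. So either property would imply that the Rees algebra is defined by equations of degree at most one in the entries of $X$. Every power of $I_4(X)$ would then be linearly presented.
\end{proof}

\subsection{Linear Powers}
Our first lemma lets us merge parallel columns. It adapts the expansion functor of Bayati and Herzog \cite{BH}.

\begin{lemma}\label{merge}
Let $X_0$ be a matrix of linear forms over $S_0$ with $k$ rows, let $u\in K^k$, and let $z,z_1,\ldots,z_r$ be new variables. If $I_k(X_0\mid zu)$ has linear powers, then so does $I_k(X_0\mid z_1u\mid\cdots\mid z_ru)$.
\end{lemma}

\begin{proof}
The two ideals are $I=J_0+zJ_1$ and $I'=J_0+(z_1,\ldots,z_r)J_1$, for ideals $J_0,J_1$ extended from $S_0$. For a graded $S_0[z]$-module $M=\bigoplus_{a\ge0}M_a$, decomposed by $z$-degree, set
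$$M^+=\bigoplus_aM_a\otimes_KK[z_1,\ldots,z_r]_a.$$
Here $z_j$ acts by $z\otimes z_j$, and $f\otimes g$ has the degree of $f$. This functor is exact, and $(I^d)^+=(I')^d$. It takes a free module with one generator, of degree $\delta$ and $z$-degree $a$, to a copy of $(z_1,\ldots,z_r)^a$ generated in degree $\delta$. The latter has regularity $\delta$. So the linear resolution of $I^d$ becomes a finite resolution of $(I')^d$ whose $p$th term has regularity $kd+p$. Hence $\reg(I')^d\le kd$.
\end{proof}

\begin{prop}\label{two rows}
If $X$ is a $2\times n$ matrix in rank one form, then $I_2(X)$ has linear powers.
\end{prop}

\begin{proof}
We induct on $n$, the case $n\le2$ being clear. If the columns are dependent over $K$, column operations remove one of them. So assume that the $w_e$ span $K^n$.

For $\lambda\in\PP^1$, let $W_\lambda$ be the span of the $w_e$ with $\lambda u_e\ne0$. The linear space $\{\lambda X=0\}$ has codimension $\dim W_\lambda$, which equals $n$ for all but finitely many $\lambda$. The union of these spaces is $V(I_2(X))$. If $\dim W_\lambda\ge n-1$ for all $\lambda$, then $I_2(X)$ has height $n-1$. By \cite[Corollary 3.9]{BCV}, the $2$-minors of any $2\times n$ linear matrix of height $n-1$ have linear powers.

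Otherwise $\dim W_\lambda=n-r$ for some $\lambda$ and some $r\ge2$. Extend a basis of $W_\lambda$ to one of $K^n$ by vectors $w_{e_1},\ldots,w_{e_r}$, and let $u$ span $\ker\lambda$. In this basis $X=(X_0\mid z_1u\mid\cdots\mid z_ru)$. Here $X_0$ is in rank one form and does not involve $x_{e_1},\ldots,x_{e_r}$, and $z_j$ is a nonzero multiple of $x_{e_j}$ plus a linear form in the remaining variables. We may take the $z_j$ as variables in place of the $x_{e_j}$. Now apply Lemma \ref{merge} and induction.
\end{proof}

\begin{prop}\label{almost square}
If $X$ is a $k\times(k+1)$ matrix in rank one form, then $I=I_k(X)$ has linear powers.
\end{prop}

\begin{proof}
We may assume $I\ne0$, and we induct on $k$, with the convention $I_0=S$. For $F\subset[m]$, let $\Phi_F\subset K^{k+1}$ be the common kernel of the $w_e$ with $e\in F$. Let $U_F$ be the span of the $u_e$ with $e\notin F$. Then $M_e\Phi_F\subset U_F$ for all $e$.

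Suppose first that $\dim U_F<\dim\Phi_F=s$ for some nonempty $F$. Then $1\le s\le k$. After row and column operations, $X=\left(\begin{smallmatrix}X_1&*\\0&X_2\end{smallmatrix}\right)$ with $X_1$ of size $(s-1)\times s$ and $X_2$ square. So $I=\det(X_2)\,I_{s-1}(X_1)$, and we are done by induction.

Now suppose that $\dim U_F\ge\dim\Phi_F$ for all nonempty $F$. Let $T$ be a column of $k+1$ new variables, and consider the scheme $Z\subset K^m\times K^{k+1}$ defined by the $k$ equations $XT=0$. A point $\tau\in K^{k+1}$ with $\{e:w_e\tau=0\}=F$ lies in $\Phi_F$, and the fiber of $Z$ over it is a linear space of codimension $\dim U_F$. So the part of $Z$ with $F\ne\emptyset$ has dimension at most $m$. Since $I\ne0$ we have $U_\emptyset=K^k$, so the open part of $Z$ with $F=\emptyset$ is a vector bundle of dimension $m+1$. Every component of $Z$ has dimension at least $m+1$. Thus $Z$ is an irreducible, generically reduced complete intersection, and $A=S[T]/(XT)$ is a domain.

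The component $A_d$ of $T$-degree $d$ is therefore a torsion-free $S$-module, and it has rank one because $X$ has rank $k$. Sending the $T_j$ to the signed maximal minors maps $A_d$ onto $I^d$, so $A_d\cong I^d$ up to a shift. The strand of $T$-degree $d$ in the Koszul complex on the entries of $XT$ is a linear resolution of $A_d$.
\end{proof}

For three rows we use the complex of Akin, Buchsbaum and Weyman \cite[Theorem 5.4]{ABW} (see also \cite[Theorem 3.1]{BCV}). If $Y$ is a generic $k\times n$ matrix, then $I_k(Y)^d$ has a linear resolution $F_\bullet$. If $X$ is a $k\times n$ matrix over a Noetherian $K$-algebra and
\begin{equation}\label{grade}
\operatorname{grade}I_j(X)\ge(k+1-j)(n-k)+1\qquad(1\le j\le k),
\end{equation}
where the unit ideal has infinite grade, then the specialization of $F_\bullet$ to $X$ resolves $I_k(X)^d$. Bruns, Conca and Varbaro \cite{BCV} showed that for linear powers it is enough to have \eqref{grade} away from the origin. For row graded matrices we can ignore a much larger locus.

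\begin{prop}\label{virtual}
Let $X$ be a row graded $k\times n$ matrix with no row identically zero. Suppose that for each $j$, the set of points at which $X$ has rank less than $j$ but no zero row has codimension at least $(k+1-j)(n-k)+1$. Then $I=I_k(X)$ has linear powers.
\end{prop}

\begin{proof}
We may assume that $S$ is generated by the entries of $X$. It is then $\NN^k$-graded by rows, and is the coordinate ring of $P=\PP^{n_1-1}\times\cdots\times\PP^{n_k-1}$, where $n_i$ is the dimension of the span of the entries of row $i$. Let $M=I^d(d,\ldots,d)$, which is generated in degree $0$, and let $\mathcal M$ be its sheaf on $P$.

By hypothesis, \eqref{grade} holds after localizing at any prime that does not contain all the entries of a row. So $F_\bullet$, with its row grading, gives a finite resolution $\mathcal F_\bullet\to\mathcal M$. Each $\mathcal F_p$ is a sum of sheaves $\OO(-c)$ with $c\in\NN^k$ and $|c|=p$.

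Let $b,c\in\NN^k$. In the K\"unneth formula for $\OO(b-c)$, the $i$th factor has cohomology in positive degree only if $c_i\ge n_i$, and then only in degree $n_i-1<c_i$. Hence $H^j(\OO(b-c))=0$ for $j\ge\max(1,|c|)$. Chasing through $\mathcal F_\bullet$, we find that $\mathcal M(b)$ has no higher cohomology and that $H^0(\mathcal F_0(b))\to H^0(\mathcal M(b))$ is onto. This map factors through $M_b$, which injects into $H^0(\mathcal M(b))$ because $I^d\subset S$. So $M_b=H^0(\mathcal M(b))$ for all $b\in\NN^k$.

For $a\in\NN^k$, let $\Omega_a=\Omega^{a_1}(a_1)\boxtimes\cdots\boxtimes\Omega^{a_k}(a_k)$. On the $i$th factor, with $L_i$ its space of linear forms, we have the exact truncated Koszul complex
$$0\to\Omega^{a_i}(a_i)\to\textstyle\bigwedge^{a_i}L_i\otimes\OO\to\bigwedge^{a_i-1}L_i\otimes\OO(1)\to\cdots\to\OO(a_i)\to0.$$
Take the product of these resolutions and tensor with $\mathcal M$. The result is a right resolution of $\mathcal M\otimes\Omega_a$ by sheaves without higher cohomology. Its complex of global sections is the degree $a$ strand of the Koszul complex of $M$. Thus
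$$\Tor_p^S(M,K)_a=H^{|a|-p}(P,\mathcal M\otimes\Omega_a).$$

By Bott's formula on $\PP^{n_i-1}$, which holds in all characteristics, the group $H^j(\Omega^{a_i}(a_i-c_i))$ with $j>0$ can be nonzero only if $j=a_i=c_i$ or $j=n_i-1<c_i$. Hence $H^j(P,\Omega_a(-c))=0$ for $j>|c|$. Using $\mathcal F_\bullet$ once more, we see that $\mathcal M\otimes\Omega_a$ has no higher cohomology. So $\Tor_p^S(M,K)_a=0$ unless $|a|=p$.
\end{proof}

\begin{cor}\label{three rows}
If $X$ is a sparse generic $3\times n$ matrix, then $I_3(X)$ has linear powers.
\end{cor}

\begin{proof}
We may assume that $n\ge3$ and that no row or column is zero. Call a column a singleton if it has just one nonzero entry. By Lemma \ref{merge} and induction on $n$, we may assume that each row contains the entry of at most one singleton. We check the hypothesis of Proposition \ref{virtual}, which is vacuous for $j=1$.

Consider a point with no zero row at which $\lambda X=0$ for some $\lambda\in\PP^2$. Then $\lambda$ has at least two nonzero coordinates. Those $\lambda$ with three nonzero coordinates form a surface, and each imposes $n$ independent linear conditions. Those with two form a curve, and each imposes at least $n-1$. So for $j=3$ the codimension is at least $n-2$, as required.

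Let $s\le3$ be the number of singletons, and $g$ the number of columns without zeros. There are $2n+g-s$ variables. In a rank one matrix with no zero row, any column containing a zero vanishes. So for $j=2$ our locus is empty if $g=0$, and otherwise has dimension $g+2$. Its codimension is at least $2n-s-2\ge2(n-3)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
If $k=1$ the ideal is generated by linear forms, and if $n=k$ it is principal. The other positive cases are Propositions \ref{two rows} and \ref{almost square} and Corollary \ref{three rows}.

For the negative cases, start with $X$ or $X'$ from Proposition \ref{counter}. Taking the block sum with a diagonal matrix of new variables raises $k$ and $n$ equally, and multiplies the ideal by a monomial. Appending a column of new variables raises $n$, and preserves the nonlinear syzygies by Lemma \ref{restrict}. In this way $X$ yields a sparse generic example for all $k\ge4$ and $n\ge k+2$, and $X'$ yields a column graded example for all $k\ge3$ and $n\ge k+2$.
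\end{proof}

\subsection{Questions and Future Work}
The proof shows that column graded matrices behave as in Theorem \ref{powers}(b). For row graded matrices it decides every size except $3\times n$ with $n\ge5$. It also leaves the other two parts of the conjecture of \cite{C+} undecided.

\begin{question}~
\begin{enumerate}
\item[(i)] Do the maximal minors of every row graded $3\times n$ matrix have linear powers?
\item[(ii)] Is the Rees algebra of $I_k(X)$ normal and Cohen-Macaulay for every sparse generic matrix $X$?
\end{enumerate}
\end{question}

\end{document}
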